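\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
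\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ba}{\backslash}
\newcommand{\ve}{\varepsilon}

\title[Exponentially large isospectral families]{Exponentially large families of isospectral manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in every dimension $n\geq4$, the number of homotopy types in an isospectral family of closed Riemannian manifolds of bounded geometry can grow exponentially with the volume.
This is optimal up to a logarithmic factor in the exponent; the earlier lower bounds were quasi-polynomial.
For $n\geq5$ the manifolds can be taken to be finite covers of a single manifold, isospectral on forms of every degree.
We also give locally homogeneous and K\"ahler examples.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mathcal M_n(x)$ be the class of closed connected Riemannian $n$-manifolds with sectional curvature in $[-1,1]$, injectivity radius at least $1$ and volume at most $x$.
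This article is about the following problem.
\begin{quote}
\emph{How many topologically distinct manifolds in $\mathcal M_n(x)$ can be mutually isospectral?}
\end{quote}
We call two manifolds \emph{$p$-isospectral} if their Hodge Laplacians on $p$-forms have the same eigenvalues with the same multiplicities, and \emph{isospectral} if this holds for $p=0$.

Write $I_n(x)$ for the largest number of homotopy types in a family of mutually isospectral members of $\mathcal M_n(x)$.
We count homotopy types because isometry classes may come in continuous isospectral families \cite{GW84}.
The whole class $\mathcal M_n(x)$ contains at most $e^{Cx\log x}$ homotopy types.
On the other hand, the lower bounds that we know of in the literature for the size of isospectral families are at most $e^{C(\log x)^2}$ (see \S\ref{subsec:previous}).
We prove that for $n\geq4$ the first of these two estimates is close to the truth:
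\[
\log I_n(x)=x^{1+o(1)}\qquad\text{as }x\to\infty.
\]

\subsection{Method}
Our manifolds are bundles whose fibres are flat tori $V/\Lambda$.
A function on the total space has a Fourier expansion along the fibres, indexed by the dual lattice $\Lambda^*$, and the monodromy group $F$ permutes the indices.
We choose $F$ so that $\{\pm1\}\times F$ acts freely on $\Lambda^*\smallsetminus\{0\}$.
Then the spectrum consists of the spectrum of the base and, for each non-zero orbit, the spectrum of an operator on a fixed infinite cover of the base.
These operators do not change if the monodromy is multiplied by a character $\ve\colon F\to\{\pm1\}$.

The fundamental group, in contrast, remembers $\ve$ up to an isometry of a hyperbolic surface.
On passing to a subgroup of index $d$ in $F$, the volume is multiplied by $d$ and the number of such isometries is $O(d)$, whereas the number of characters grows exponentially in $d$.

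\subsection{Results}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n\geq4$ there are $c,C>0$ such that
\[
e^{cx}\leq I_n(x)\leq e^{Cx\log x}
\]
for all sufficiently large $x$.
The lower bound is realized by aspherical manifolds having a common Riemannian universal cover, which does not depend on $x$.
\end{theorem}

From dimension five on, one can stay among the covers of one manifold and use forms of all degrees.

\begin{theorem}\label{thm:covers}
For every $n\geq5$ there is a closed aspherical Riemannian $n$-manifold which has, for each $d\geq1$, at least $2^d/(84d)$ connected covers of degree $2d$ that are mutually $p$-isospectral for all $p$ and have pairwise non-isomorphic fundamental groups.
\end{theorem}

The same growth occurs for locally homogeneous spaces with a fixed model.

\begin{theorem}\label{thm:homogeneous}
There are a contractible homogeneous K\"ahler manifold $X$ of complex dimension $3$ and a constant $c>0$ such that the following holds for all sufficiently large $x$.
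\begin{enumerate}
\item $X$ covers at least $e^{cx}$ mutually isospectral compact K\"ahler manifolds of volume at most $x$, with pairwise non-isomorphic fundamental groups.
\item $X\times\R$ covers at least $e^{cx}$ closed manifolds of volume at most $x$, mutually $p$-isospectral for all $p$, with pairwise non-isomorphic fundamental groups.
\end{enumerate}
\end{theorem}

We do not know whether the factor $\log x$ in Theorem~\ref{thm:main} is necessary.
It is necessary if the Laplacian is twisted by a character of the fundamental group.

\begin{theorem}\label{thm:twisted}
There are a closed aspherical Riemannian $4$-manifold $M$, a character $\chi\colon\pi_1(M)\to\{\pm1\}$ and $c>0$ with the following property.
For each $d\geq1$, at least $c\,(d-1)!$ connected covers of $M$ of degree $d$, with pairwise non-isomorphic fundamental groups, have the same $\chi$-twisted spectrum on $p$-forms for all $p$.
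\end{theorem}

Our method gives no improvement in dimension $3$, nor for hyperbolic manifolds.

\subsection{Examples}
The simplest members of our families are $2$-torus bundles over a surface of genus two.
Let $a_1,b_1,a_2,b_2$ be standard generators of its fundamental group, and consider the four monodromies
\begin{equation}\label{eq:matrices}
a_1\mapsto\pm\begin{pmatrix}21&-8\\8&-3\end{pmatrix},\qquad
a_2\mapsto\pm\begin{pmatrix}13&8\\8&5\end{pmatrix},\qquad
b_1,b_2\mapsto1 .
\end{equation}
The four total spaces carry locally isometric isospectral metrics, although the one with two plus signs differs from the others in its first homology (Example~\ref{ex:homology}).
The threefolds in Theorem~\ref{thm:homogeneous} are families of abelian surfaces over compact Shimura curves, as in \cite{KS65}.
Each isospectral family consists of unramified quadratic twists of one of them.

\subsection{Previous results}\label{subsec:previous}
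The size of isospectral families was first studied for closed hyperbolic surfaces, where one counts isometry classes.
In genus $g$, Buser \cite{Bu92} proved the upper bound $e^{720g^2}$, and Parlier \cite{Pa18} reduced it to $g^{154g}$.
Brooks, Gornet and Gustafson \cite{BGG98} used Sunada's theorem \cite{Su85} to construct $g^{c\log g}$ mutually isospectral surfaces for infinitely many $g$.
In higher dimensions, McReynolds \cite{Mc14} found isospectral families of locally symmetric manifolds whose size is superpolynomial in the volume.
Belolipetsky and Linowitz \cite{BL17} obtained the bound $x^{c\log x/(\log\log x)^2}$ in higher rank.
Large families of isospectral K\"ahler manifolds coming from Sunada's theorem are discussed in \cite{GMMW}.
Finiteness of the number of topological types in an isospectral family, under curvature assumptions, is due to Brooks, Perry and Petersen \cite{BPP92}.
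For regular graphs of fixed degree, exponentially large cospectral families were constructed by Seress \cite{Se00}.

The ingredients of our proof have several precedents.
The closest is the computation by Bolsinov, Dullin and Veselov \cite{BDV06} of the spectrum of a torus bundle over the circle with hyperbolic monodromy.
They group the Fourier modes into orbits and attach to each non-zero orbit an operator on the line; Theorem~\ref{thm:description} extends this to other bases and to twisted forms.
Sorting characters into free orbits goes back to the ergodic theory of group automorphisms \cite{Ha43}.
Comparing torus bundles one Fourier mode at a time is the basis of the method of Gordon \cite{Go94} and Schueth \cite{Sc01}.
For lens spaces, spectra are expressed as sums over lattices in \cite{LMR16}.
In \cite{La16}, twisted spectra are expressed through shifted lattices, which are then compared by bijections given piecewise by sign changes and permutations.

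\section{Preliminaries}
In this section we recall the upper bound in Theorem~\ref{thm:main} and define the manifolds used for the lower bounds.

\subsection{Manifolds of bounded geometry}
The following estimate is standard, and its proof goes back to Weinstein \cite{We67}.

\begin{proposition}\label{prop:upper}
There is $C=C(n)$ such that $\mathcal M_n(x)$ contains at most $e^{Cx\log x}$ homotopy types for all $x\geq2$.
\end{proposition}

\begin{proof}
Choose a maximal $\frac14$-separated set in a member of $\mathcal M_n(x)$, say with $m$ points.
The open balls of radius $\frac14$ about these points are strongly convex and cover the manifold, which is therefore homotopy equivalent to the nerve of this cover.
The balls of radius $\frac18$ are disjoint.
By volume comparison there is $D=D(n)$ such that $m\leq Dx$ and every vertex of the nerve has at most $D$ neighbours.
The nerve is determined by listing, for each vertex, its neighbours and the sets of neighbours that span a simplex with it.
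Thus there are at most $\big((m+1)^D2^{2^D}\big)^m$ possibilities for each $m$.
\end{proof}

\subsection{Monodromy data}
Let $\Hy$ be the upper half-plane, whose isometry group is $\PGL_2(\R)$.
Fix $k\in\{1,2\}$, and let $V$ be the space of real $2\times k$ matrices, on which $\SL_2(\R)$ acts by left multiplication.
For $z\in\Hy$ and $v\in V$ with rows $v_1,v_2\in\R^k$, put
\[
h_z(v)=\frac{|v_1-zv_2|^2}{\operatorname{Im}z}.
\]
This is a positive definite quadratic form on $V$.
If $f=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\R)$, then
\begin{equation}\label{eq:equivariance}
(fv)_1-(fz)(fv)_2=\frac{v_1-zv_2}{cz+d},
\qquad\text{and hence}\qquad h_{fz}(fv)=h_z(v).
\end{equation}
Since $h_i$ is the standard form and $f$ has determinant $1$ on $V$, every $h_z$ has determinant $1$.

\begin{definition}\label{def:datum}
A \emph{datum} consists of:
\begin{enumerate}
\item a finitely generated non-abelian discrete subgroup $F$ of $\SL_2(\R)$ such that $|\tr f|>2$ for all $f\neq1$ in $F$;
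\item a lattice $\Lambda$ in $V$ such that $(f-1)\Lambda\subset4\Lambda$ for all $f\in F$;
\item a closed connected orientable hyperbolic surface $S=\Gamma\ba B$ with universal cover $B$, a surjective homomorphism $\rho\colon\Gamma\to F$, and a smooth map $\varphi\colon B\to\Hy$ such that $\varphi(\gamma b)=\rho(\gamma)\varphi(b)$.
\end{enumerate}
\end{definition}

By (1), $F$ does not contain $-1$, and no element $f\neq1$ has an eigenvalue $\pm1$.
Therefore the group $\pm F:=\{\pm1\}\times F$ acts freely on $V^*\smallsetminus\{0\}$.
By (2), it preserves $\Lambda$.

Moreover, $F$ maps isomorphically onto a non-elementary torsion-free Fuchsian group, and $\Sigma_F=F\ba\Hy$ is a hyperbolic surface of finite type without cusps.
Either $\Sigma_F$ is closed, or its convex core is a compact surface with geodesic boundary.
Let $e(F)\geq1$ be minus the Euler characteristic of $\Sigma_F$.
The abelianization of $F$ is free of rank $e(F)+2$ in the first case and $e(F)+1$ in the second, so
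\begin{equation}\label{eq:characters}
\#\Hom(F,\{\pm1\})\geq2^{e(F)+1}.
\end{equation}

\begin{remark}\label{rem:subdatum}
Since $F$ surjects onto $\Z$, it has a subgroup $F'$ of any given index $d\geq1$.
Replacing $F$ by $F'$ and $\Gamma$ by $\rho^{-1}(F')$ gives a new datum, with $e(F')=d\,e(F)$.
The objects $\Lambda$, $B$, $\varphi$ and $\ker\rho$ are unchanged.
\end{remark}

\begin{example}\label{ex:modular}
Let $k=1$ and $\Lambda=\Z^2$.
The principal congruence subgroup of level $2$ in $\SL_2(\Z)$ is $\{\pm1\}\times\langle a,b\rangle$, where $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ are free generators of $\langle a,b\rangle$.
Its commutator subgroup $H$ equals that of $\langle a,b\rangle$, is normal in $\SL_2(\Z)$, and consists of matrices congruent to $1$ modulo $4$.

Since $H$ is torsion-free, its elements satisfy $|\tr f|\geq2$.
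If equality holds, then $f$ is conjugate in $\SL_2(\Z)$ to some $\pm a^m$, which lies in $H$.
The sign is $+$ because $-1\notin\langle a,b\rangle$, and $m=0$ because $a^m$ is trivial in the abelianization of $\langle a,b\rangle$.
Hence $|\tr f|>2$ for all $f\neq1$ in $H$.

Let $F\subset H$ be generated by $aba^{-1}b^{-1}$ and $ab^{-1}a^{-1}b$, which are the two matrices in \eqref{eq:matrices}.
They do not commute, so $F$ is free of rank $2$ and $e(F)=1$.
Let $S$ have genus two, and let $\rho$ be given by \eqref{eq:matrices} with plus signs.
A map $\varphi$ exists, since it amounts to a smooth section of a bundle over $S$ with contractible fibre $\Hy$.
\end{example}

\begin{example}\label{ex:quaternion}
Let $k=2$, so that $V=M_2(\R)$.
Take an indefinite quaternion division algebra over $\Q$, embedded in $M_2(\R)$, and let $\Lambda$ be an order in it.
Put
\[
F=\{f\in1+4\Lambda:\det f=1\}.
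\]
This has finite index in the group of norm one units of $\Lambda$, so it is discrete and cocompact in $\SL_2(\R)$ (see \cite[Ch.~5]{Ka92}).
If $f=1+4y\in F$, then $\det f=1$ gives $\tr y=-4\det y$, whence $\tr f=2-16\det y$.
For $y\neq0$ the reduced norm $\det y$ is a non-zero integer, so $|\tr f|\geq14$.
We complete the datum by taking $B=\Hy$, $\Gamma=F$, and the identity maps for $\rho$ and $\varphi$.
\end{example}

\subsection{Two families of torus bundles}\label{subsec:families}
Fix a datum.
Let $X=B\times V$, with the Riemannian metric whose value at $(b,v)$ is the orthogonal sum of the metric of $B$ and $h_{\varphi(b)}$.
Its volume element is the product of that of $B$ and Lebesgue measure.
For $u\in V$ and $\gamma\in\Gamma$, the maps
\[
\tau_u(b,v)=(b,v+u),\qquad
\gamma(b,v)=(\gamma b,\rho(\gamma)v),\qquad
\sigma(b,v)=(b,-v)
\]
are isometries of $X$, by \eqref{eq:equivariance}.
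We identify $\lambda\in\Lambda$ with $\tau_\lambda$.
For $\ve\in\Hom(F,\{\pm1\})$ and $\gamma\in\Gamma$ we abbreviate $\ve(\rho(\gamma))$ to $\ve(\gamma)$.

\begin{definition}\label{def:M}
Let $\Gamma_\ve$ be the group of isometries $(b,v)\mapsto(\gamma b,\ve(\gamma)\rho(\gamma)v)$ with $\gamma\in\Gamma$.
We put
\[
M_\ve=(\Lambda\rtimes\Gamma_\ve)\ba X,
\]
and we write $M$ when $\ve$ is trivial.
\end{definition}

Thus $M_\ve$ is a bundle over $S$ with fibre $V/\Lambda$, and its monodromy group is $F_\ve=\{\ve(f)f:f\in F\}$.

Now let $Y$ be the Riemannian product $X\times\R$.
The isometries above act on $Y$, trivially on the second factor.
Let $t(b,v,s)=(b,-v,s+1)$, which commutes with $\Gamma$, and put
\[
\Pi=\Lambda\rtimes(\Gamma\times\langle t\rangle),\qquad N=\Pi\ba Y.
\]
Fix a non-trivial character $\psi\colon\Lambda\to\{\pm1\}$.
It is invariant under $\pm F$, since this group acts trivially on $\Lambda/2\Lambda$.
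Hence
\[
\psi_\ve(\tau_\lambda\gamma t^m)=\psi(\lambda)\,\ve(\gamma)
\]
defines a non-trivial character of $\Pi$.

\begin{definition}\label{def:N}
We put $N_\ve=(\ker\psi_\ve)\ba Y$.
It is a connected double cover of $N$.
\end{definition}

The manifolds $M_\ve$ and $N_\ve$ are closed, of dimensions $2k+2$ and $2k+3$.
They are aspherical because $X$ is contractible.

\begin{remark}\label{rem:Kahler}
In Example~\ref{ex:quaternion}, the group $V\rtimes\SL_2(\R)$ acts transitively by isometries on $X=\Hy\times V$, and $-1\in\SL_2(\R)$ acts as $\sigma$.
Take $z=\xi+i\eta$ and $w=v_1-zv_2\in\C^2$ as holomorphic coordinates.
The action is holomorphic, by \eqref{eq:equivariance} and because $\tau_u$ sends $w$ to $w+u_1-zu_2$.
The metric is $\eta^{-2}|dz|^2+\eta^{-1}|dv_1-z\,dv_2|^2$, and $dv_1-z\,dv_2=dw+v_2\,dz$ has type $(1,0)$.
So the metric is Hermitian, with fundamental form
\[
\eta^{-2}\,d\xi\wedge d\eta+dv_{21}\wedge dv_{11}+dv_{22}\wedge dv_{12}.
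\]
This form is closed.
Hence $X$ is a homogeneous K\"ahler manifold and every $M_\ve$ is K\"ahler.
\end{remark}

\section{Description of spectra}
We treat both families at once.
Let $W$ be $B$ or $B\times\R$, and let $Z=W\times V$ be $X$ or $Y$, respectively.
Let $\Theta$ be a group of isometries of $Z$ of the form
\[
\theta(w,v)=(\theta w,r(\theta)v),
\]
where $\Theta$ acts on $W$ freely, properly and cocompactly by isometries, and $r\colon\Theta\to\pm F$ is a homomorphism.
Write $K$ for the kernel of $r$ and $A$ for its image.
The cases of interest are
\begin{equation}\label{eq:cases}
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
(\Lambda\rtimes\Theta)\ba Z&Z&\Theta&K&A\\ \hline
\rule{0pt}{14pt}
M_\ve&X&\Gamma_\ve&\ker\rho&F_\ve\\[1mm]
N&Y&\Gamma\times\langle t\rangle&\ker\rho\times\langle t^2\rangle&\pm F
\end{array}
\end{equation}
Here the computation of $K$ uses $-1\notin F$.

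\subsection{Twisted forms and shifted lattices}
Put $P=(\Lambda\rtimes\Theta)\ba Z$, and let $\chi\colon\Lambda\rtimes\Theta\to\{\pm1\}$ be a character that is trivial on $K$.
A \emph{$\chi$-twisted $p$-form} is a smooth complex $p$-form $\omega$ on $Z$ such that $g^*\omega=\chi(g)\omega$ for all $g\in\Lambda\rtimes\Theta$.
These are the $p$-forms on $P$ with values in the flat line bundle defined by $\chi$.
We write $\Spec_p(P,\chi)$ for the multiset of eigenvalues of the Hodge Laplacian on them, and omit $\chi$ when it is trivial.
We write $\Spec_p^{V}(P,\chi)$ for the spectrum on those twisted forms that are invariant under all $\tau_u$.
The latter is empty if $\chi|_\Lambda$ is non-trivial.

The set
\[
\mathcal L_\chi=\{\mu\in V^*:e^{2\pi i\mu(\lambda)}=\chi(\lambda)\text{ for all }\lambda\in\Lambda\}
\]
is a translate of the dual lattice $\Lambda^*$.
It is $A$-invariant, and it depends only on $\chi|_\Lambda$.

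\subsection{The operator attached to a frequency}
For $\mu\in V^*$, let $E^p_\mu$ be the space of smooth $K$-invariant complex $p$-forms $\eta$ on $Z$ such that
\[
\tau_u^*\eta=e^{2\pi i\mu(u)}\eta\qquad\text{for all }u\in V.
\]
The pointwise norm $|\eta|$ is a function on $K\ba W$, and we put $\|\eta\|^2=\int_{K\ba W}|\eta|^2$.
Let $E^p_{\mu,c}$ be the subspace where $|\eta|$ has compact support in $K\ba W$.

The operators $d$ and $\delta$ commute with isometries, so they act on $\bigoplus_pE^p_{\mu,c}$.
They are formally adjoint there, by Stokes' theorem on $(\Lambda\times K)\ba Z$, to which the forms $\eta\wedge*\overline{\eta'}$ descend.
We let $\Delta^p_\mu$ be the Friedrichs extension of $d\delta+\delta d$ on $E^p_{\mu,c}$.
This operator is defined in terms of $Z$, $K$, $p$ and $\mu$ only.

\begin{lemma}\label{lem:orbit}
Let $K$ be as in \eqref{eq:cases}.
Up to unitary equivalence, $\Delta_\mu^p$ depends only on the $\pm F$-orbit of $\mu$.
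\end{lemma}

\begin{proof}
The isometries $\gamma\in\Gamma$ and $\sigma$ normalize $K$ and induce isometries of $K\ba W$.
Pulling back by them maps $E^p_{\mu,c}$ isometrically onto $E^p_{\mu\circ\rho(\gamma),c}$ and $E^p_{-\mu,c}$, respectively, and commutes with the Hodge Laplacian.
\end{proof}

\subsection{Decomposition into orbits}
Unions of multisets are taken with multiplicities added.

\begin{theorem}\label{thm:description}
For every non-zero $\mu\in\mathcal L_\chi$ the operator $\Delta^p_\mu$ has discrete spectrum, and
\[
\Spec_p(P,\chi)=\Spec_p^V(P,\chi)\;\sqcup\bigsqcup_{\mu\in A\ba(\mathcal L_\chi\smallsetminus\{0\})}\Spec(\Delta^p_\mu),
\]
where $\mu$ runs over any set of representatives of the orbits.
\end{theorem}

\begin{proof}
For a twisted $p$-form $\omega$ and $\mu\in\mathcal L_\chi$, put
\[
\omega_\mu=\int_{V/\Lambda}e^{-2\pi i\mu(u)}\,\tau_u^*\omega\;du,
\]
where $du$ has total mass one.
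The integrand is $\Lambda$-periodic by the definition of $\mathcal L_\chi$.
Since $K$ commutes with the translations and $\chi|_K=1$, we have $\omega_\mu\in E^p_\mu$.
The Fourier series $\omega=\sum_\mu\omega_\mu$ converges absolutely and locally uniformly, together with all its derivatives.
From $\tau_u\theta=\theta\tau_{r(\theta)^{-1}u}$ we get
\begin{equation}\label{eq:permute}
\theta^*\omega_\mu=\chi(\theta)\,\omega_{\mu\circ r(\theta)}\qquad\text{for all }\theta\in\Theta.
\end{equation}
Divide the volume element of $P$ by the covolume of $\Lambda$.
The coefficients of the metric do not depend on $v$, so Parseval's identity on the fibres gives
\begin{equation}\label{eq:Parseval}
\langle\omega,\omega'\rangle_{L^2(P)}=\int_{\Theta\ba W}\sum_{\mu\in\mathcal L_\chi}\langle\omega_\mu,\omega'_\mu\rangle .
\end{equation}

For an $A$-orbit $\mathcal O\subset\mathcal L_\chi$, let $\omega_{\mathcal O}=\sum_{\mu\in\mathcal O}\omega_\mu$.
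By \eqref{eq:permute} this is again a smooth twisted form.
By \eqref{eq:Parseval} the maps $\omega\mapsto\omega_{\mathcal O}$ extend to mutually orthogonal projections of $L^2$ whose sum is the identity.
They commute with $d$ and $\delta$.
Thus $\Spec_p(P,\chi)$ is the union over $\mathcal O$ of the spectra on the spaces $\Omega_{\mathcal O}$ of smooth twisted $p$-forms with $\omega=\omega_{\mathcal O}$.
On the $L^2$-closure of $\Omega_{\mathcal O}$, the Laplacian is the operator associated with the closure of the quadratic form $q(\omega)=\|d\omega\|^2+\|\delta\omega\|^2$ on $\Omega_{\mathcal O}$.
The orbit $\{0\}$, if it is present, contributes $\Spec_p^V(P,\chi)$.

Let $\mathcal O$ be the orbit of some $\mu\neq0$.
Since $A$ acts freely on $V^*\smallsetminus\{0\}$, the map $\theta\mapsto\mu\circ r(\theta)$ is a bijection from $K\ba\Theta$ to $\mathcal O$.
For $\omega\in\Omega_{\mathcal O}$, formulas \eqref{eq:permute} and \eqref{eq:Parseval} therefore give
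\[
\|\omega\|_{L^2(P)}^2=\int_{\Theta\ba W}\sum_{\theta\in K\ba\Theta}|\theta^*\omega_\mu|^2=\int_{K\ba W}|\omega_\mu|^2=\|\omega_\mu\|^2 .
\]
The same applies to $d\omega$ and $\delta\omega$.
Hence the map $\omega\mapsto\omega_\mu$ from $\Omega_{\mathcal O}$ to $E^p_\mu$ preserves both the norm and $q$.

Its image contains $E^p_{\mu,c}$.
Indeed, for $\eta\in E^p_{\mu,c}$ the sum $\sum_{\theta\in K\ba\Theta}\chi(\theta)\theta^*\eta$ is locally finite, and it defines an element of $\Omega_{\mathcal O}$ whose $\mu$-component is $\eta$.

Finally, $E^p_{\mu,c}$ is dense in the image for the norm $(\|\cdot\|^2+q)^{1/2}$.
To see this, use the completeness of $K\ba W$ to choose smooth compactly supported functions $0\leq\kappa_j\leq1$ with $|d\kappa_j|\leq1$, equal to $1$ on any given compact set for large $j$.
Since $\omega_\mu$, $d\omega_\mu$ and $\delta\omega_\mu$ are square integrable, dominated convergence gives $\kappa_j\omega_\mu\to\omega_\mu$ in that norm.

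It follows that $\omega\mapsto\omega_\mu$ extends to a unitary map identifying the closed quadratic forms, and so it identifies the Laplacian on the closure of $\Omega_{\mathcal O}$ with $\Delta^p_\mu$.
\end{proof}

\section{Isospectrality}
We now show that the spectra of $M_\ve$ and $N_\ve$ are independent of $\ve$, while their fundamental groups nearly determine $\ve$.
The datum is arbitrary until \S\ref{subsec:proofs}.

\subsection{Independence of the character}

\begin{theorem}\label{thm:isospectral}
As $\ve$ ranges over $\Hom(F,\{\pm1\})$, the manifolds $M_\ve$ are mutually isospectral, and the manifolds $N_\ve$ are mutually $p$-isospectral for all $p$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:description} to $M_\ve$, with $p=0$ and $\chi$ trivial.
The translation invariant functions are the functions on $S$.
Their norms and Dirichlet energies on $M_\ve$ and on $S$ agree up to the same constant factor, so they contribute $\Spec_0(S)$.

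The group $F_\ve$ has index two in $\pm F$, which acts freely on $\Lambda^*\smallsetminus\{0\}$.
So every non-zero $\pm F$-orbit consists of exactly two $F_\ve$-orbits.
By Lemma~\ref{lem:orbit},
\[
\Spec_0(M_\ve)=\Spec_0(S)\;\sqcup\bigsqcup_{\mu\in\pm F\ba(\Lambda^*\smallsetminus\{0\})}\big(\Spec(\Delta^0_\mu)\sqcup\Spec(\Delta^0_\mu)\big).
\]
The operators on the right are defined by $X$ and $K=\ker\rho$, so this expression does not involve $\ve$.

Next, split the $p$-forms on $N_\ve$ into their even and odd parts under the deck transformation of $N_\ve\to N$.
This gives
\[
\Spec_p(N_\ve)=\Spec_p(N)\sqcup\Spec_p(N,\psi_\ve).
\]
The character $\psi_\ve$ is trivial on $K=\ker\rho\times\langle t^2\rangle$, and its restriction to $\Lambda$ is the non-trivial character $\psi$.
Thus $\mathcal L=\mathcal L_{\psi_\ve}$ is independent of $\ve$ and does not contain $0$.
By Theorem~\ref{thm:description},
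\[
\Spec_p(N,\psi_\ve)=\bigsqcup_{\mu\in\pm F\ba\mathcal L}\Spec(\Delta^p_\mu),
\]
which again does not involve $\ve$.
\end{proof}

\subsection{Fundamental groups}

\begin{definition}
Let $\ve,\ve'\in\Hom(F,\{\pm1\})$.
We write $\ve\sim\ve'$ if there are an automorphism $\alpha$ of $F$ and $g\in\GL(V)$ such that $\ve'\circ\alpha=\ve$ and
\[
gfg^{-1}=\pm\alpha(f)\quad\text{in }\End(V),\qquad\text{for all }f\in F.
\]
The sign is allowed to depend on $f$.
\end{definition}

\begin{lemma}\label{lem:count}
For each $\ve$ there are at most $168\,e(F)$ characters $\ve'$ with $\ve\sim\ve'$.
\end{lemma}

\begin{proof}
Being non-elementary, $F$ has no invariant line in $\C^2$, so it spans $M_2(\R)$ by Burnside's theorem.
Hence conjugation by $g$ preserves the subalgebra $M_2(\R)$ of $\End(V)$.
By the Skolem--Noether theorem, it agrees there with conjugation by an element of $\GL_2(\R)$.
If we regard $F$ as a subgroup of $\PGL_2(\R)$, then $\alpha$ is conjugation by an element of the normalizer of $F$.
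Inner automorphisms of $F$ fix every character, and the normalizer modulo $F$ is $\Iso(\Sigma_F)$.
So there are at most $\#\Iso(\Sigma_F)$ possibilities for $\ve'=\ve\circ\alpha^{-1}$.

By Hurwitz's theorem, a closed connected orientable hyperbolic surface of Euler characteristic $-e$ has at most $42e$ orientation-preserving isometries, hence at most $84e$ isometries.
This settles the case where $\Sigma_F$ is closed.
Otherwise $\Iso(\Sigma_F)$ acts faithfully on the convex core, and therefore on its double, which has Euler characteristic $-2e(F)$.
\end{proof}

We shall use that the surface group $\Gamma$ has no non-trivial solvable normal subgroup.
In particular, its centre is trivial.

\begin{proposition}\label{prop:M}
If $\pi_1(M_\ve)\cong\pi_1(M_{\ve'})$, then $\ve\sim\ve'$.
\end{proposition}

\begin{proof}
The largest solvable normal subgroup of $\pi_1(M_\ve)=\Lambda\rtimes\Gamma_\ve$ is $\Lambda$, and the group of automorphisms of $\Lambda$ induced by conjugation is $F_\ve$.
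So an isomorphism restricts to some $g\in\GL(\Lambda)$ with $gF_\ve g^{-1}=F_{\ve'}$.
Since $f\mapsto\ve(f)f$ and $f\mapsto\ve'(f)f$ are injective homomorphisms, there is an automorphism $\alpha$ of $F$ with
\[
\ve(f)\,gfg^{-1}=\ve'(\alpha(f))\,\alpha(f)\qquad\text{for all }f\in F.
\]
Both $gfg^{-1}$ and $\alpha(f)$ act trivially on $\Lambda/4\Lambda$, whereas $-1$ does not.
Hence $\ve(f)=\ve'(\alpha(f))$.
\end{proof}

\begin{proposition}\label{prop:N}
Let $j\geq0$.
If $\pi_1(N_\ve)\times\Z^j\cong\pi_1(N_{\ve'})\times\Z^j$, then $\ve\sim\ve'$.
\end{proposition}

\begin{proof}
Put $\Lambda'=\ker\psi$, so that $2\Lambda\subset\Lambda'\subset\Lambda$.
The group $\pi_1(N_\ve)$ consists of the elements $\tau_\lambda\gamma t^m$ with $\psi(\lambda)=\ve(\gamma)$.
It contains $\Lambda'$ and $t$, and it maps onto $\Gamma$ because $\psi$ is surjective.

Suppose that $\tau_\lambda\gamma t^m$ is central.
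Then $\gamma=1$; commuting with $\Lambda'$ forces $m$ to be even; and commuting with $t$ forces $\lambda=0$.
Conversely, $t^2$ is central.
Therefore the quotient of $\pi_1(N_\ve)\times\Z^j$ by its centre is
\[
Q_\ve=\{\tau_\lambda\gamma\sigma^m:\lambda\in\Lambda,\ \gamma\in\Gamma,\ m\in\{0,1\},\ \psi(\lambda)=\ve(\gamma)\},
\]
and we have an isomorphism $Q_\ve\to Q_{\ve'}$.

The largest solvable normal subgroup of either group is $R=\Lambda'\rtimes\langle\sigma\rangle$, and the quotient by it is $\Gamma$.
The subgroup $\Lambda'$ is the complement of the set of involutions in $R$.
Hence the isomorphism induces some $g\in\GL(\Lambda')\subset\GL(V)$ and an automorphism $\beta$ of $\Gamma$.
An element lying over $\gamma$ acts on $\Lambda'$ by $\pm\rho(\gamma)$, so
\[
g\rho(\gamma)g^{-1}=\pm\rho(\beta(\gamma))\qquad\text{for all }\gamma\in\Gamma.
\]
As $-1\notin F$, it follows that $\beta(\ker\rho)=\ker\rho$.
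Thus $\beta$ induces an automorphism $\alpha$ of $F$ with $gfg^{-1}=\pm\alpha(f)$.

It remains to recover $\ve$ from $Q_\ve$.
The involutions in $R$ are the elements $\tau_\nu\sigma$ with $\nu\in\Lambda'$.
Their $R$-conjugacy classes correspond to the classes of $\nu$ in $\Lambda'/2\Lambda'$, and $\Gamma=Q_\ve/R$ permutes them.
For $\tau_\lambda\gamma\in Q_\ve$ we have
\[
(\tau_\lambda\gamma)\,(\tau_\nu\sigma)\,(\tau_\lambda\gamma)^{-1}=\tau_{2\lambda+\rho(\gamma)\nu}\,\sigma,
\]
and $\rho(\gamma)\nu-\nu\in4\Lambda\subset2\Lambda'$.
So $\gamma$ acts on $\Lambda'/2\Lambda'$ as the translation by $2\lambda$.
This is trivial exactly when $\lambda\in\Lambda'$, that is, when $\ve(\gamma)=1$.
The kernel of the permutation action is therefore $\ker(\ve\circ\rho)$.
Consequently $\beta$ maps $\ker(\ve\circ\rho)$ onto $\ker(\ve'\circ\rho)$, which means that $\ve'\circ\alpha=\ve$.
\end{proof}

Together with \eqref{eq:characters} and Lemma~\ref{lem:count}, these propositions give the following count.

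\begin{corollary}\label{cor:count}
The groups $\pi_1(M_\ve)$ fall into at least $2^{e(F)}/(84\,e(F))$ isomorphism classes.
The same is true of the groups $\pi_1(N_\ve)\times\Z^j$, for each fixed $j\geq0$.
\end{corollary}

\begin{example}\label{ex:homology}
For small $e(F)$ this bound is vacuous, but the family $M_\ve$ always contains at least two homotopy types.
Indeed, $H_1(M_\ve;\Z)$ is the direct sum of $H_1(S;\Z)$ and the group of coinvariants of $F_\ve$ in $\Lambda$.
The tensor product of the latter with $\Z/4\Z$ is $\Lambda/4\Lambda$ if $\ve$ is trivial, and $\Lambda/2\Lambda$ otherwise.
This applies in particular to the bundles \eqref{eq:matrices}.
\end{example}

\subsection{Proofs of the main theorems}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $N$ be the $5$-manifold defined by Example~\ref{ex:modular}, and let $T$ be a flat torus of dimension $n-5$.
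We show that $N\times T$ has the required property.
Pass to a subgroup $F'$ of index $d$ as in Remark~\ref{rem:subdatum}, so that $e(F')=d$.
The manifolds $N_\ve\times T$ defined by the new datum are connected covers of $N\times T$ of degree $2d$.
They are mutually $p$-isospectral for all $p$, by Theorem~\ref{thm:isospectral} and because the Hodge spectra of a product are determined by those of its factors.
By Corollary~\ref{cor:count}, they have at least $2^d/(84d)$ non-isomorphic fundamental groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}.

For $n\geq5$, rescale the manifold of Theorem~\ref{thm:covers} so that it lies in $\mathcal M_n(v_0)$ for some $v_0$.
Its covers of degree $2d$ lie in $\mathcal M_n(2dv_0)$, and the lower bound follows on taking $d=\lfloor x/(2v_0)\rfloor$.

For $n=4$, let $S$, $X$ and $M$ be defined by Example~\ref{ex:modular}.
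Consider the manifolds $M_\ve$ defined by a subgroup $F'$ of index $d$.
They are covered by $X$, which has bounded curvature, and their volume is $d\vol(M)$.

We claim that their injectivity radii are bounded below independently of $F'$ and $\ve$.
A non-trivial deck transformation of $X\to M_\ve$ either induces a non-trivial element of $\Gamma$ on $B$, or is a translation $\tau_\lambda$.
In the first case it moves every point by at least $2\inj(S)$, because $X\to B$ does not increase distances.
In the second case it is also a deck transformation of $X\to M$, so it moves every point by at least $2\inj(M)$.
As $\inj(X)\geq\inj(M)$, we obtain $\inj(M_\ve)\geq\min\{\inj(S),\inj(M)\}$.

After one rescaling of $X$, all these manifolds therefore lie in $\mathcal M_4(dv_0)$, with $v_0$ independent of $d$.
Theorem~\ref{thm:isospectral} and Corollary~\ref{cor:count} give $I_4(dv_0)\geq2^d/(84d)$, and we take $d=\lfloor x/v_0\rfloor$.
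\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
Use Example~\ref{ex:quaternion} and Remark~\ref{rem:Kahler}.
A subgroup $F'$ of index $d$ has $e(F')\geq d$, and it defines manifolds $M_\ve$ and $N_\ve$ of volumes $d\vol(M)$ and $2d\vol(N)$, covered by $X$ and $X\times\R$.
Both statements now follow from Theorem~\ref{thm:isospectral} and Corollary~\ref{cor:count}.
\end{proof}

\subsection{A superexponential twisted example}
When the character is non-trivial on $\Lambda$, the spectrum of the base drops out of Theorem~\ref{thm:description}.
We may then vary the subgroup $F'$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
Let $M$ be defined by Example~\ref{ex:modular}, and put $\chi(\tau_\lambda\gamma)=\psi(\lambda)$.
A subgroup $F'\subset F$ of index $d$ gives the connected cover
\[
M(F')=(\Lambda\rtimes\rho^{-1}(F'))\ba X
\]
of $M$, of degree $d$.
For all these covers $K=\ker\rho$.
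The set $\mathcal L_\chi$ does not contain $0$, so each $F$-orbit in it consists of exactly $d$ orbits of $F'$.
By Theorem~\ref{thm:description} and Lemma~\ref{lem:orbit}, $\Spec_p(M(F'),\chi)$ is the union of $d$ copies of $\Spec_p(M,\chi)$.
In particular it depends only on $d$ and $p$.

The free group $F$ of rank two has at least $d!$ subgroups of index $d$.
Indeed, let the first generator act on $\{1,\dots,d\}$ by a fixed $d$-cycle and the second by an arbitrary permutation, and take the stabilizer of $1$.
Two such actions with the same stabilizer are conjugate by a permutation that fixes $1$ and commutes with the $d$-cycle, so they are equal.

Suppose that $\pi_1(M(F'))\cong\pi_1(M(F''))$.
As in the proof of Proposition~\ref{prop:M}, there is $g\in\GL_2(\Z)$ with $gF'g^{-1}=F''$.
Since $F'$ and $F''$ have the same limit set as $F$, the element $g$ belongs to the stabilizer $G$ of this limit set in $\GL_2(\Z)$.
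The group $G$ acts properly on the convex hull of the limit set, and its subgroup $F$ acts cocompactly there.
Hence $[G:F]$ is finite.
Each $F'$ has at most $[G:F']=d\,[G:F]$ conjugates under $G$.
So the covers $M(F')$ of degree $d$ have at least $(d-1)!/[G:F]$ non-isomorphic fundamental groups.
\end{proof}

\end{document}
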